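\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\R}{\mathbb{R}}

\title[Optimal biclique partitions]{Optimal Biclique Partitions of Semilinear, Terrain-like, and Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The size of a biclique cover of a graph is the total number of vertices of its bicliques. Cardinal and Yuditsky (2025) proved that semilinear graphs and terrain-like graphs have covers of size $n$ times a power of $\log n$. We determine the optimal power in both cases, and attain it with partitions.

We show that a graph defined by $t$ linear functions on points of $\R^d$ has a biclique partition of size $O_d(n(t\log n)^d)$. For fixed $d$ and $t$, the worst-case size of both covers and partitions is $\Theta(n\log^{\min\{d,t\}}n)$. For bipartite graphs, it is enough that one vertex class lies in $\R^d$.

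We also show that terrain-like graphs have biclique partitions of size $O(n\log^2 n)$, which answers a question of Cardinal and Yuditsky. The proof applies to visibility graphs of simple polygons as well, and we give a matching lower bound for both classes. This closes the gap between the bounds $\Omega(n\log n)$ and $O(n\log^3 n)$ of Agarwal, Alon, Aronov, and Suri (\textit{Discrete Comput. Geom.}, 1994).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \defn{biclique} of a graph $G$ is a pair $(A,B)$ of disjoint nonempty vertex sets such that every vertex of $A$ is adjacent to every vertex of $B$. A family of bicliques is a \defn{biclique cover} if each edge joins the two sides of some member, and a \defn{biclique partition} if this member is always unique. The \defn{size} of the family is $\sum(|A|+|B|)$, and its \defn{load} is the largest number of members containing a common vertex. In an $n$-vertex graph, a family of load $\mu$ has size at most $\mu n$.

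Every graph has a cover of size $O(n^2/\log n)$, and some graphs need $\Omega(n^2/\log n)$~\cite{CES83,T84}. When a small cover exists, it can replace the edge set in computations. For instance, a cover of size $s$ supports breadth-first search in time $O(n+s)$~\cite{FM95}. Cardinal and Yuditsky~\cite{CY25} found covers of near-linear size for several geometric classes, and asked whether their bounds can be improved. We give tight bounds for their two main classes.

\subsection{Our results}

All our upper bounds are bounds on the load of a partition, and all our lower bounds are bounds on the size of a cover.

We begin with semilinear graphs, whose vertices are points of $\R^d$ and whose edges are determined by the signs of $t$ affine functions. The proof in~\cite{CY25} puts the adjacency rule in disjunctive normal form. It gives a cover of size $O(n\log^{t'+1}n)$, where $t'$ is the number of inequalities in a clause, so the exponent is unbounded even in the plane. We obtain a partition of load
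\[
O_d\big((t\log n)^d\big),
\]
and neither the exponent of $t$ nor that of $\log n$ can be lowered (Theorems~\ref{thm:semilinear} and~\ref{thm:tight}). For fixed $d$ and $t$, the worst-case size is $\Theta(n\log^{\min\{d,t\}}n)$. A different argument gives load $O_d((t^2\log n)^d)$ for bipartite graphs in which only one class lies in $\R^d$ (Theorem~\ref{thm:onesided}). We deduce that intersection graphs of polytopes in $\R^d$ with $k$ fixed facet directions have partitions of size $O(n\log^d n)$ (Theorem~\ref{thm:polytopes}). The bound in~\cite{CY25} is $O(n\log^k n)$.

Next we consider terrain-like graphs, also called capped graphs. Cardinal and Yuditsky proved the bound $O(n\log^3n)$ for them and asked whether $O(n\log^2n)$ is possible. We prove that it is, for a larger class that also contains all polygon visibility graphs (Theorem~\ref{thm:cherry}). We then construct terrains and polygons whose visibility graphs need size $\Omega(n\log^2n)$ (Theorem~\ref{thm:terrainlb}). For polygons, the best bounds we know of were $O(n\log^3n)$ and $\Omega(n\log n)$, due to Agarwal, Alon, Aronov, and Suri~\cite{AAAS94}.

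Finally, we observe that another superclass of the capped graphs, proposed in~\cite[Section~7]{CY25}, does not have near-linear covers (Theorem~\ref{thm:either}).

\subsection{Background}

\subsubsection{Semilinear graphs}

The class was introduced by Basit, Chernikov, Starchenko, Tao, and Tran~\cite{BCSTT21} in connection with Zarankiewicz's problem. For that problem, exponents depending only on the dimension are known. Building on the bound of Chan and Har-Peled for points and boxes~\cite{CHP}, Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST25} proved that a $K_{s,s}$-free semilinear bipartite graph of constant complexity has $O(sn(\log n/\log\log n)^{d-1})$ edges, where $d$ is the smaller of the dimensions of its two classes. Our results do not improve this edge bound, and the edge bound does not by itself give covers of dense graphs.

To our recollection, the proof in~\cite{HMST25} reduces to boxes by covering polytopes with overlapping parallelotopes. Such a reduction, followed by range trees, is another route to \emph{covers} with exponent $d$ for constant $t$. It does not produce partitions, and we do not use it. Signed decompositions of polytopes are used in discrepancy theory~\cite{M99}, and Tomon~\cite{T25} bounded factorization norms of semilinear graphs in terms of their dimension. Both settings allow cancellation, which a partition does not.

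\subsubsection{Range searching and neighborhood complexity}

Range trees and segment trees~\cite{CGbook} are the standard source of biclique partitions, and they are our basic tool. The lower bound for dominance on a grid that we use in Section~\ref{sec:lb} is essentially that of Fredman for orthogonal range queries~\cite{F81}.

Cardinal, McCarty, and Yuditsky~\cite{CMY26} recently obtained partitions of size $O(n\log^2n)$ for all classes of linear neighborhood complexity. That theorem does not apply to capped graphs or polygon visibility graphs. Both contain the planar dominance bigraphs of Section~\ref{sec:lb}, whose neighborhood complexity is quadratic.

\subsubsection{Ordered graphs and visibility graphs}

An \defn{ordered graph} has a linearly ordered vertex set. It is \defn{capped}, or \defn{terrain-like}, if $i\ell$ is an edge whenever $i<j<k<\ell$ and $ik,j\ell$ are edges. It is \defn{non-jumping} if the same hypothesis forces the edge $jk$ instead.

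A \defn{terrain} is an $x$-monotone polygonal line. Two of its vertices are adjacent in its \defn{visibility graph} if the open segment between them is above the terrain. This graph is capped in the left-to-right order. In the visibility graph of a simple polygon, two vertices are adjacent if the segment between them is contained in the closed polygon.

Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW23} found a family of ordered obstructions for polygon visibility graphs. Ackerman and Keszegh~\cite{AK25} used the smallest one, the \emph{double cherry}, to represent the edges between two intervals of vertices by horizontal and vertical segments. We start from this representation. Applied at every level of a recursive bisection, it gives size $O(n\log^3n)$. Our contribution is to show that the costs of a vertex at the different levels telescope.

\subsection{Plan of the paper}

Section~\ref{sec:convex} collects the one-dimensional building blocks. Section~\ref{sec:semilinear} treats semilinear graphs, and Section~\ref{sec:terrain} treats terrain-like graphs and visibility graphs. Section~\ref{sec:intersection} contains the application to polytopes. The lower bounds are proved in Section~\ref{sec:lb}.

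\section{Convex and interval bigraphs}
\label{sec:convex}

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, and logarithms are in base two. A \defn{bigraph} is a bipartite graph with specified classes. It is \defn{convex} if one class can be ordered so that the neighborhood of each vertex of the other class is an interval, possibly empty. It is an \defn{interval bigraph} if its vertices can be assigned closed real intervals so that vertices of different classes are adjacent exactly when their intervals meet. The facts in this section are standard.

\begin{lemma}\label{lem:convex}
Convex bigraphs, interval bigraphs, and complete graphs on at most $n$ vertices have biclique partitions of load $O(\log n)$.
\end{lemma}

\begin{proof}
In a convex bigraph, build a balanced binary tree whose leaves are the vertices of the ordered class. Write each neighborhood as a disjoint union of the leaf sets of $O(\log n)$ nodes. For each node that is used, take the biclique formed by its leaves and the vertices that use it. Each leaf has $O(\log n)$ ancestors, so the load is $O(\log n)$.

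Two intervals $[p,q]$ and $[p',q']$ meet if and only if $p\in[p',q']$ or $p'\in(p,q]$, and these cases exclude each other. Each case defines a convex bigraph, so an interval bigraph is the edge-disjoint union of two convex bigraphs.

In a complete graph, take the biclique between two halves of the vertex set and recurse in each half.
\end{proof}

\begin{observation}\label{obs:product}
Suppose that two bigraphs with the same classes have biclique partitions of loads $\mu_1$ and $\mu_2$. Then their common edges have a biclique partition of load at most $\mu_1\mu_2$.
\end{observation}

To see this, take all nonempty products $(A_1\cap A_2)\times(B_1\cap B_2)$, where $(A_i,B_i)$ belongs to the $i$th partition.

\begin{observation}[\cite{CY25}]\label{obs:restrict}
Let $X$ and $Y$ be disjoint vertex sets in a graph with a biclique cover of size $s$. Then the bigraph of the edges between $X$ and $Y$ has a biclique cover of size at most $s$.
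\end{observation}

Here we replace $(A,B)$ by $(A\cap X,B\cap Y)$ and $(B\cap X,A\cap Y)$, discarding pairs with an empty side. The observation remains true if the original cover may also use cliques, as in~\cite{AAAS94}, since a clique $K$ can be replaced by $(K\cap X,K\cap Y)$.

\section{Semilinear graphs}
\label{sec:semilinear}

Let $d,t\ge1$. A graph $G=(V,E)$ is \defn{semilinear of dimension $d$ and complexity $t$} if there are a map $\varphi:V\to\R^d$ and affine functions $f_1,\dots,f_t:\R^d\times\R^d\to\R$ such that, for distinct $u,v\in V$, the signs of the numbers $f_i(\varphi(u),\varphi(v))$ determine whether $uv\in E$. We write
\[
f_i(\varphi(u),\varphi(v))=g_i(u)-h_i(v),
\]
where $g_i(u)$ is an affine function of $\varphi(u)$ and $h_i(v)$ is an affine function of $\varphi(v)$.

\subsection{Graphs in $\R^d$}

We use one search tree for each function. A vertex could in principle lie in about $\log^tn$ of the resulting bicliques, but most of these turn out to be empty.

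\begin{theorem}\label{thm:semilinear}
Every semilinear graph of dimension $d$ and complexity $t$ on $n$ vertices has a biclique partition of load $O_d((t\log n)^d)$.
\end{theorem}

\begin{proof}
The edges $uv$ with $\varphi(u)=\varphi(v)$ form vertex-disjoint cliques, which are handled by Lemma~\ref{lem:convex}. Choose a linear form that is injective on $\varphi(V)$, and let $g_0(v)=h_0(v)$ be its value at $\varphi(v)$. We write each remaining edge as the ordered pair $(u,v)$ with $g_0(u)<h_0(v)$.

For $0\le i\le t$, let $T_i$ be a binary search tree of height $O(\log n)$ whose leaves are the distinct numbers in $g_i(V)\cup h_i(V)$. Each internal node stores a splitting value strictly between the leaves of its left and right subtrees. For $(u,v)\in V\times V$, define $\tau_i(u,v)$ as follows. If $g_i(u)=h_i(v)$, it is their common leaf. Otherwise, it is the ordered pair of sibling nodes at which the search paths for $g_i(u)$ and $h_i(v)$ first differ.

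In both cases, the pairs with a given value of $\tau_i$ form a product set on which $g_i(u)-h_i(v)$ has constant sign. Hence the pairs with a given value of $\tau=(\tau_0,\dots,\tau_t)$ form a product set $A\times B$ on which all $t+1$ signs are constant. Keep the nonempty products on which $g_0(u)<h_0(v)$ and the other signs prescribe an edge. Their sides are disjoint, and they partition the remaining edges into bicliques.

Now fix $u$. The value $\tau_i(u,v)$ is determined by comparing $h_i(v)$ with the $O(\log n)$ splitting values on the search path for $g_i(u)$. Thus $\tau(u,v)$ is determined by the signs at $\varphi(v)$ of $m=O(t\log n)$ affine functions on $\R^d$, none of which vanishes at $\varphi(v)$. Since $m$ hyperplanes cut $\R^d$ into at most $\sum_{j\le d}\binom mj$ cells, $\tau(u,\cdot)$ takes $O_d((t\log n)^d)$ values. This bounds the number of bicliques with $u\in A$. The same argument bounds the number with $u\in B$.
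\end{proof}

\subsection{Bigraphs with one class in $\R^d$}

In the preceding proof, the load of a vertex is governed by the dimension of its potential neighbors. For points and polytopes with $t$ fixed facet directions, the load of a point could therefore still be $\log^tn$. We now remove this dependence.

A bigraph $G=(X\cup Y,E)$ is \defn{$(d,t)$-semilinear} if there are a map $\varphi:X\to\R^d$, linear forms $\lambda_1,\dots,\lambda_t$ on $\R^d$ and, for each $y\in Y$, real thresholds $c_1(y),\dots,c_t(y)$ and a Boolean function $\Phi_y$, such that
\[
xy\in E\iff \Phi_y\big(\lambda_1(\varphi(x))\le c_1(y),\ \dots,\ \lambda_t(\varphi(x))\le c_t(y)\big)\text{ is true}.
\]
We call these inequalities \defn{tests}. A strict inequality is the negation of a test. We allow $d=0$, as well as zero or repeated forms.

We will eliminate one coordinate at a time, as in Fourier--Motzkin elimination. Each step leaves a lower and an upper bound on the eliminated coordinate. Two inequalities normally cost two logarithmic factors, but the next lemma shows that these two cost only one.

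\begin{lemma}\label{lem:two}
Let $A$ and $B$ be nonempty finite sets. Let $p,q:A\to\R$ and $a,b:B\to\R$ satisfy
\[
q(x)-p(x)\le b(y)-a(y)\qquad\text{for all }x\in A,\ y\in B.
\]
Then the pairs $xy$ with $a(y)\le p(x)$ and $q(x)\le b(y)$ form an interval bigraph.
\end{lemma}

\begin{proof}
Let $\delta=\max_{x\in A}(q(x)-p(x))$. The intervals $[q(x)-\delta,\,p(x)]$ and $[a(y),\,b(y)-\delta]$ are nonempty. They meet if and only if $a(y)\le p(x)$ and $q(x)-\delta\le b(y)-\delta$.
\end{proof}

\begin{theorem}\label{thm:onesided}
Every $(d,t)$-semilinear bigraph on $n$ vertices has a biclique partition of load $O_d((t^2\log n)^d)$.
\end{theorem}

\begin{proof}
Let $\mu(d,t)$ be the largest optimal load of such a bigraph. If $d=0$, each $y$ is adjacent to all of $X$ or to none of it, so $\mu(0,t)\le1$.

Let $d\ge1$, and write $\varphi(x)=(\bar x,z(x))\in\R^{d-1}\times\R$. Let $I$ be the set of indices $i$ for which $\lambda_i$ involves the last coordinate. For $i\in I$, the solution $\zeta$ of $\lambda_i(\bar x,\zeta)=c_i(y)$ has the form
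\[
H_i(x,y)=\alpha_i(\bar x)+a_i(y),
\]
with $\alpha_i$ linear. Increasing the thresholds by sufficiently small amounts changes no test. Choosing these amounts generically, we may assume that for every pair $(x,y)$ the numbers $z(x)$ and $H_i(x,y)$, $i\in I$, are distinct. Take $M$ larger than all their absolute values, and add the constant functions $H_0=-M$ and $H_{t+1}=M$. These have the same form, with $\alpha_0=\alpha_{t+1}=0$.

For distinct $i\in I\cup\{0\}$ and $j\in I\cup\{t+1\}$, let $G_{ij}$ be the bigraph of the pairs $xy$ such that:
\begin{enumerate}[(a)]
\item $H_i(x,y)<H_j(x,y)$, and no $H_k(x,y)$ lies strictly between them;
\item $\Phi_y$ accepts the outcomes of the tests at the points $(\bar x,\zeta)$ with $H_i(x,y)<\zeta<H_j(x,y)$.
\end{enumerate}
When (a) holds, the outcomes in (b) do not depend on $\zeta$. For fixed $y$, both conditions are determined by the tests with index outside $I$ and by the comparisons of each $H_k$, $k\in I$, with $H_i$ and $H_j$. Each comparison is a test on $\bar x$, since $H_k\le H_i$ reads $(\alpha_k-\alpha_i)(\bar x)\le a_i(y)-a_k(y)$. Hence $G_{ij}$ is $(d-1,2t)$-semilinear, and it has a biclique partition of load at most $\mu(d-1,2t)$.

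The number $z(x)$ lies between exactly one pair of consecutive values $H_k(x,y)$. Therefore $E$ is the disjoint union of the sets
\[
E_{ij}=\{xy\in E(G_{ij}) : H_i(x,y)\le z(x)\le H_j(x,y)\}.
\]
Let $(A,B)$, with $A\subseteq X$, be a biclique in the partition of $G_{ij}$. Put
\[
p(x)=z(x)-\alpha_i(\bar x),\qquad q(x)=z(x)-\alpha_j(\bar x).
\]
Condition (a) holds on all of $A\times B$, and gives $q(x)-p(x)<a_j(y)-a_i(y)$ there. A pair of $A\times B$ belongs to $E_{ij}$ if and only if $a_i(y)\le p(x)$ and $q(x)\le a_j(y)$. By Lemma~\ref{lem:two} these pairs form an interval bigraph, and by Lemma~\ref{lem:convex} they have a biclique partition of load $O(\log n)$.

Taking these partitions for all $(i,j)$ and all $(A,B)$ yields
\[
\mu(d,t)\le (t+1)^2\cdot O(\log n)\cdot\mu(d-1,2t),
\]
and the theorem follows by induction on $d$.
\end{proof}

\begin{corollary}\label{cor:min}
For fixed $d$ and $t$, every semilinear graph of dimension $d$ and complexity $t$ on $n$ vertices has a biclique partition of load $O(\log^{\min\{d,t\}}n)$.
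\end{corollary}

\begin{proof}
By Theorem~\ref{thm:semilinear}, it suffices to obtain load $O(\log^tn)$. Let $\psi(u)=(g_1(u),\dots,g_t(u))\in\R^t$. For distinct $u,v$ in a fixed fiber of $\psi$, adjacency depends only on $v$, and so by symmetry it is constant. Each fiber is thus a clique or an independent set, and Lemma~\ref{lem:convex} handles its edges.

Let $\lambda$ be a linear form that is injective on $\psi(V)$. The remaining edges correspond to the ordered pairs $(u,v)$ with $uv\in E$ and $\lambda(\psi(u))<\lambda(\psi(v))$. The sign of $g_i(u)-h_i(v)$ is determined by two tests on $\psi(u)$, so these pairs form a $(t,2t+1)$-semilinear bigraph on two copies of $V$. Apply Theorem~\ref{thm:onesided}. The bigraph has no edge $(u,u)$, so its bicliques are bicliques of $G$. Identifying the two copies of $V$ at most doubles the load.
\end{proof}

The normal form used in~\cite{CY25} has a constant number of clauses, each with $t'$ strict inequalities, and none satisfied by a pair $(u,u)$. Applying Theorem~\ref{thm:onesided} to each clause, on two copies of $V$, gives a cover of size $O(n\log^{\min\{d,t'\}}n)$. So the bound $O(n\log^{t'+1}n)$ is improved in that parametrization too.

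\section{Terrain-like graphs and visibility graphs}
\label{sec:terrain}

We call an ordered graph \defn{cherry-closed} if
\[
\ell_1<\ell<\ell_2<r_1<r<r_2\quad\text{and}\quad \ell r_1,\ \ell r_2,\ \ell_1r,\ \ell_2r\in E
\qquad\Longrightarrow\qquad \ell r\in E.
\]
The hypothesis is the double cherry of~\cite{AK25}. The property is preserved by reversing the order and by adding isolated vertices.

Capped graphs are cherry-closed, because the edges $\ell r_1$ and $\ell_2r$ already force $\ell r$. Non-jumping graphs are cherry-closed, because $\ell_1r$ and $\ell r_2$ force $\ell r$. For polygons we use the following known fact.

\begin{lemma}[{\cite[Proposition~3.2]{DKMW23}}; see also {\cite[Section~3.1]{AK25}}]\label{lem:polygon}
Let $u,a,b,v,c,e$ be distinct vertices of a simple polygon, in this cyclic order. If $ub$, $av$, $ve$, and $cu$ are edges of the visibility graph, then so is $uv$.
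\end{lemma}

The cited proposition is more general: it allows longer sequences of crossing edges, and it holds for all curve pseudo-visibility graphs. Taking $(u,a,b,v,c,e)=(\ell,\ell_2,r_1,r,r_2,\ell_1)$ shows that a polygon visibility graph, ordered along the boundary from any starting vertex, is cherry-closed.

For the rest of this section, $G=([n],E)$ is cherry-closed. For a vertex $v$ and an interval $J\subseteq[n]$, let $\sigma_J(v)$ be the smallest interval containing all neighbors of $v$ in $J$. It is empty if there are none. We write $L<R$ if every element of $L$ precedes every element of $R$. Part (i) of the next lemma is the segment representation of Ackerman and Keszegh~\cite{AK25}. Part (ii) says that neighbors outside $L$ can make one of its two conditions unnecessary.

\begin{lemma}\label{lem:span}
Let $L<R$ be intervals, and let $\ell\in L$ and $r\in R$.
\begin{enumerate}[(i)]
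\item We have $\ell r\in E$ if and only if $r\in\sigma_R(\ell)$ and $\ell\in\sigma_L(r)$.
\item Let $J\subseteq R$ be an interval containing $r$. Suppose that $J=\{r\}$, or that $r$ has both a neighbor to the left of $L$ and a neighbor strictly between $L$ and $J$. Then $\ell r\in E$ if and only if $r\in\sigma_J(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forward implications are clear, and so is the case $J=\{r\}$. For the converses, suppose that the conditions hold and $\ell r\notin E$. Then $\ell$ has neighbors $r_1<r<r_2$, which lie in $R$ in case (i) and in $J$ in case (ii). Also, $r$ has neighbors $\ell_1<\ell<\ell_2$ with $\ell_2<r_1$. In case (i) they lie in $L$, and in case (ii) they are the two neighbors in the hypothesis. This contradicts the fact that $G$ is cherry-closed.
\end{proof}

By adding isolated vertices, we may assume that $n=2^k$ with $k\ge1$. A \defn{dyadic interval} is a subset of $[n]$ of the form $\{(j-1)2^h+1,\dots,j2^h\}$. For $h\ge1$, its left and right halves form a \defn{split} $(L,R)$ of \defn{height} $h$. Every edge joins the two halves of exactly one split. A vertex is \defn{active} in a split if it lies in one half and has a neighbor in the other.

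We give each vertex a weight in each split in which it is active. Fix a vertex $r$. Let $(L_1,R_1),\dots,(L_m,R_m)$ be the splits in which $r$ is active and lies in the right half, with heights $h_1<\dots<h_m$. Put
\[
\delta_s=\begin{cases}h_s&\text{if }s\in\{1,m\},\\ h_s-h_{s-1}&\text{if }1<s<m.\end{cases}
\]
The \defn{weight} of $r$ in $(L_s,R_s)$ is the smallest element of $\{1,2,4,\dots\}$ that is at least $\delta_s$. Weights in left halves are defined in the same way for the reversed order. The middle terms telescope, so $\sum_s\delta_s\le3k$. Rounding loses a factor of at most two, and there are two sides. Hence
\begin{equation}\label{eq:weights}
\text{the weights of a vertex, summed over all splits, total at most }12k.
\end{equation}

For a dyadic interval $R$ and an integer $w\ge1$, the \defn{$w$-blocks} of $R$ are its dyadic subintervals of size $\max\{1,|R|/2^w\}$. The weights were chosen to make the following true.

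\begin{lemma}\label{lem:block}
Let $r\in R$ have weight $w$ in the split $(L,R)$, and let $J$ be the $w$-block of $R$ containing $r$. Then, for every $\ell\in L$, we have $\ell r\in E$ if and only if $r\in\sigma_J(\ell)$.
\end{lemma}

\begin{proof}
In the notation above, let $(L,R)=(L_s,R_s)$, so that $|R|=2^{h_s-1}$. If $s\in\{1,m\}$, then $w\ge h_s$ and $J=\{r\}$.

Otherwise $w\ge h_s-h_{s-1}$, so $|J|\le2^{h_{s-1}-1}=|R_{s-1}|$. Both are dyadic intervals containing $r$, so $J\subseteq R_{s-1}$. Moreover, $L_{s-1}\cup R_{s-1}\subseteq R$ and $L\cup R\subseteq R_{s+1}$. It follows that
\[
L_{s+1}<L<L_{s-1}<J,
\]
and $r$ has neighbors in both $L_{s+1}$ and $L_{s-1}$. In either case, Lemma~\ref{lem:span}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:split}
The edges between the halves of a split $(L,R)$ can be partitioned into convex bigraphs on active vertices, so that a vertex of weight $W$ belongs to at most $11W$ of them.
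\end{lemma}

\begin{proof}
Fix a power of two $w$. Let $R^w$ be the set of active vertices of $R$ of weight $w$, and let $L^{\ge w}$ be the set of active vertices of $L$ of weight at least $w$. We first partition the edges between $L^{\ge w}$ and $R^w$.

Let $\ell\in L^{\ge w}$. At most two $w$-blocks of $R$ meet $\sigma_R(\ell)$ without being contained in it. Call them the \defn{end blocks} of $\ell$. The $w$-blocks contained in $\sigma_R(\ell)$ are consecutive leaves of a binary tree of depth at most $w$. Their union can therefore be partitioned into at most $2w$ dyadic intervals, each a union of $w$-blocks. Call these the \defn{inner intervals} of $\ell$. Every neighbor of $\ell$ in $R$ lies in exactly one end block or inner interval of $\ell$. So the following bigraphs partition the edges between $L^{\ge w}$ and $R^w$.
\begin{enumerate}[(a)]
\item For each $w$-block $J$, take the edges between $R^w\cap J$ and the vertices of $L^{\ge w}$ that have $J$ as an end block. By Lemma~\ref{lem:block}, the neighborhood of such a vertex $\ell$ in this bigraph is $\sigma_J(\ell)\cap R^w$. The bigraph is therefore convex.
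\item For each dyadic interval $K\subseteq R$ that is a union of $w$-blocks, take the edges between $R^w\cap K$ and the vertices of $L^{\ge w}$ that have $K$ as an inner interval. Here $r\in\sigma_R(\ell)$ holds for every pair. By Lemma~\ref{lem:span}(i), $\ell r\in E$ if and only if $\ell\in\sigma_L(r)$. This bigraph is also convex.
\end{enumerate}
A vertex of $L^{\ge w}$ belongs to at most $2w+2\le4w$ of these bigraphs. A vertex of $R^w$ belongs to one of type (a) and at most $w+1$ of type (b), hence to at most $3w$.

As $w$ ranges over the powers of two, this accounts exactly once for each edge $\ell r$ in which the weight of $\ell$ is at least that of $r$. For the other edges, apply the mirror construction, for each $w$, to the vertices of $L$ of weight $w$ and the vertices of $R$ of weight greater than $w$. In total, a vertex of weight $W$ belongs to at most
\[
3W+4(1+2+4+\dots+W)\le11W
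\]
bigraphs.
\end{proof}

\begin{theorem}\label{thm:cherry}
Every cherry-closed graph on $n$ vertices has a biclique partition of load $O(\log^2n)$. In particular, capped graphs, non-jumping graphs, and polygon visibility graphs have biclique partitions of size $O(n\log^2n)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:split} to every split. By~\eqref{eq:weights}, this partitions $E$ into convex bigraphs so that each vertex belongs to at most $132k=O(\log n)$ of them. By Lemma~\ref{lem:convex}, each of these has a biclique partition of load $O(\log n)$.
\end{proof}

The construction does not need to read all the edges.

\begin{corollary}
Given the order of a cherry-closed graph and a sorted array of the neighbors of each vertex, the partition of Theorem~\ref{thm:cherry} can be computed in time $O(n\log^2n)$.
\end{corollary}

\begin{proof}
Each interval $\sigma_J(v)$ is found by two binary searches. The weights require $O(\log n)$ such intervals per vertex. There are $O(n\log n)$ memberships of vertices in convex bigraphs, and each requires $O(1)$ further intervals. Sorting these memberships and applying Lemma~\ref{lem:convex} takes time $O(\log n)$ per membership.
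\end{proof}

\section{Intersection graphs}
\label{sec:intersection}

Fix nonzero linear forms $\lambda_1,\dots,\lambda_k$ on $\R^d$. We consider bounded polytopes of the form
\[
P=\{x\in\R^d:\lambda_i(x)\le c_i(P)\text{ for all }i\in[k]\}.
\]
Each has $k$ parameters, so Theorem~\ref{thm:semilinear} alone does not give exponent $d$. We obtain it by applying Theorem~\ref{thm:onesided} once in each direction.

\begin{theorem}\label{thm:polytopes}
The intersection graph of $n$ such polytopes has a biclique partition of load $O_{d,k}(\log^dn)$.
\end{theorem}

\begin{proof}
Increase all the numbers $c_i(P)$ by small generic amounts. Disjoint polytopes remain disjoint, so the graph is unchanged. We may now assume that whenever some of the hyperplanes $\{\lambda_i=c_i(P)\}$ have a common point, their forms are linearly independent. Choose a linear form $\omega$ outside the span of every $d-1$ of the $\lambda_i$.

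Call a pair $(S,T)$ of disjoint subsets of $[k]$ \defn{admissible} if the forms indexed by $S\cup T$ are a basis in which all coefficients of $\omega$ are positive. Given an admissible pair and polytopes $P,Q$, let $z$ be the solution of
\[
\lambda_i(z)=c_i(P)\quad(i\in S),\qquad\lambda_i(z)=c_i(Q)\quad(i\in T).
\]
We say that $(P,Q)$ has \defn{type} $(S,T)$ if
\begin{enumerate}[(a)]
\item $\lambda_i(z)<c_i(P)$ for all $i\notin S$, and
\item $\lambda_i(z)<c_i(Q)$ for all $i\notin T$.
\end{enumerate}
In that case $P\ne Q$, the point $z$ is the unique maximizer of $\omega$ on $P\cap Q$, and $S$ and $T$ index the constraints that are tight at $z$. In particular, the type is unique.

Conversely, let $P\ne Q$ intersect, and let $z$ maximize $\omega$ on $P\cap Q$. By linear programming duality, $\omega$ is a nonnegative combination of the forms of the constraints that are tight at $z$. These forms are independent. By the choice of $\omega$, there are exactly $d$ of them and all coefficients are positive. So $(P,Q)$ has a type. Exchanging $P$ and $Q$ exchanges $S$ and $T$. Each edge is therefore represented exactly once if we keep only the types with $\min(S\cup T)\in S$.

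Fix such a type, and work on two copies of the family. Each $\lambda_i(z)$ is the sum of a linear form in $(c_j(P))_{j\in S}$ and a linear form in $(c_j(Q))_{j\in T}$. Condition (a) thus compares linear forms in the point $(c_j(Q))_{j\in T}$ with thresholds that depend only on $P$. It defines a $(|T|,k)$-semilinear bigraph. Likewise, (b) defines a $(|S|,k)$-semilinear bigraph, with the roles of the classes exchanged. By Theorem~\ref{thm:onesided} and Observation~\ref{obs:product}, the pairs of type $(S,T)$ have a biclique partition of load $O(\log^{|T|}n\cdot\log^{|S|}n)=O(\log^dn)$. No pair $(P,P)$ has a type, so these are bicliques of the intersection graph. There are at most $3^k$ types.
\end{proof}

\section{Lower bounds}
\label{sec:lb}

Let $D_{m,d}$ be the bigraph whose classes $X$ and $Y$ are copies of $[m]^d$, with $x\in X$ adjacent to $y\in Y$ when $x\le y$ in every coordinate. The next lemma is a form of Fredman's bound~\cite{F81}. It is not new, but we include a short proof. We use Hilbert's inequality~\cite[Chapter~IX]{HLP}, which states that the matrix $H=\big(1/(p+q+1)\big)_{0\le p,q<m}$ has spectral norm at most $\pi$.

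\begin{lemma}\label{lem:grid}
For fixed $d\ge1$, every biclique cover of $D_{m,d}$ has size $\Omega(m^d\log^dm)$.
\end{lemma}

\begin{proof}
Give the edge $xy$ the mass $\prod_{i=1}^d1/(y_i-x_i+1)$. For $m\ge3$, the total mass is
\[
\Big(\sum_{j=1}^m\frac{m+1-j}{j}\Big)^d\ge m^d(\ln m-1)^d.
\]
Let $(A,B)$ be a biclique with $A\subseteq X$, and let $c$ be the coordinatewise maximum of $A$. Then $x\le c\le y$ for all $x\in A$ and $y\in B$. The mass of $xy$ is the entry of the Kronecker power $H^{\otimes d}$ in row $c-x$ and column $y-c$. This matrix has norm at most $\pi^d$. Hence the biclique has mass at most $\pi^d\sqrt{|A||B|}\le\pi^d(|A|+|B|)/2$. Summing over the cover proves the lemma.
\end{proof}

\begin{theorem}\label{thm:tight}
For fixed $d,t\ge1$, the maximum over all $n$-vertex semilinear graphs of dimension $d$ and complexity $t$ of the minimum size of a biclique cover is $\Theta(n\log^{\min\{d,t\}}n)$. The same holds for partitions. Moreover, for fixed $d$ and $\varepsilon>0$, no bound of the form $n\,t^{d-\varepsilon}\log^{O(1)}n$ holds for all $t$ and $n$.
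\end{theorem}

\begin{proof}
The upper bound is Corollary~\ref{cor:min}. For the lower bound, let $r=\min\{d,t\}$, and take the largest $m$ with $2m^r\le n$. Map the vertices of $D_{m,r}$ to $\R^r$ by $\varphi(x)=x$ for $x\in X$ and $\varphi(y)=-y$ for $y\in Y$. Add further vertices at arbitrary points to reach $n$ vertices. Join distinct $u$ and $v$ when $\varphi(u)+\varphi(v)\le0$ in every coordinate. This graph is semilinear of dimension and complexity $r$, and its edges between $X$ and $Y$ form $D_{m,r}$. Now apply Observation~\ref{obs:restrict} and Lemma~\ref{lem:grid}.

For the last statement, let $n=m^d$ and $t=2dm$. The signs of the $t$ functions $x_j-a$ and $y_j-a$, for $j\in[d]$ and $a\in[m]$, determine the pair $(x,y)\in[m]^d\times[m]^d$. So every $n$-vertex graph is semilinear of dimension $d$ and complexity $t$. By~\cite{CES83,T84}, some such graph needs size $\Omega(n^2/\log n)=\Omega_d(nt^d/\log n)$.
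\end{proof}

The bigraph $D_{m,d}$ is also the incidence graph of the points $x$ and the boxes $\prod_i[0,y_i]$. So the exponent of $\log n$ in Theorems~\ref{thm:onesided} and~\ref{thm:polytopes} is optimal as well. We next realize $D_{m,2}$ by visibility.

\begin{theorem}\label{thm:terrainlb}
There are terrains and simple polygons with $n$ vertices such that every biclique cover of their visibility graph has size $\Omega(n\log^2n)$. This remains true if the cover may also use cliques.
\end{theorem}

\begin{proof}
We place the vertices of $D_{m,2}$ at distinct points of the parabola $\{(s,s^2):s\in\R\}$, and denote a vertex and its position by the same letter. The vertices $x=(x_1,x_2)$ of $X$ get negative abscissae, in nondecreasing order of $x_1$ from left to right. The vertices $y=(y_1,y_2)$ of $Y$ get positive abscissae, in nondecreasing order of $y_2$.

These orders allow the following choices of points on the parabola, outside $X\cup Y$. For each $x\in X$, choose $x^*$ with positive abscissa so that $y\in Y$ is to the right of $x^*$ exactly when $x_2\le y_2$. For each $y\in Y$, choose $y^*$ with negative abscissa so that $x\in X$ is to the left of $y^*$ exactly when $x_1\le y_1$.

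For each $v\in X\cup Y$, add a \defn{blocker} $v'=(1-\varepsilon)v+\varepsilon v^*$. Join all $4m^2$ points from left to right to obtain a terrain. For small $\varepsilon>0$, the point $x'$ immediately follows $x$, and $y'$ immediately precedes $y$.

Consider a segment $xy$ with $x\in X$ and $y\in Y$. By strict convexity, it passes strictly above every point of $X\cup Y$ between $x$ and $y$. For small $\varepsilon$, it also passes strictly above their blockers. The only other vertices between $x$ and $y$ are $x'$ and $y'$. The chord of the parabola with abscissae $s$ and $s'$ has slope $s+s'$. So the segment passes strictly above $x'$ if $y$ is to the right of $x^*$, and strictly below $x'$ otherwise. Similarly, it passes strictly above $y'$ if $x$ is to the left of $y^*$, and strictly below $y'$ otherwise. Thus $x$ sees $y$ if and only if $x_1\le y_1$ and $x_2\le y_2$.

Adding two sufficiently high vertices above the ends of the terrain gives a simple polygon with the same visibilities between $X$ and $Y$. Take the largest $m$ with $4m^2+2\le n$. Any missing vertices can be added to the right of the terrain, or on the top of the polygon. The result follows from Lemma~\ref{lem:grid}, Observation~\ref{obs:restrict}, and the remark after it.
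\end{proof}

Terrain visibility graphs are capped, so Theorem~\ref{thm:cherry} is tight for capped graphs as well as for polygons.

Cardinal and Yuditsky~\cite[Section~7]{CY25} asked about a different common generalization of capped and non-jumping graphs. There, edges $ik$ and $j\ell$ with $i<j<k<\ell$ force at least one of the edges $jk$ and $i\ell$. A negative answer follows from their own lower bound for halfplanes, together with the standard ordering that makes halfplanes ABA-free in the sense of Keszegh and P\'alv\"olgyi~\cite{KP19}.

\begin{theorem}\label{thm:either}
There are ordered graphs on $2n$ vertices with this property for which every biclique cover has size $\Omega(n^{4/3})$.
\end{theorem}

\begin{proof}
There are $n$ points and $n$ closed lower halfplanes whose incidence graph has no cover of size $o(n^{4/3})$; this is proved in~\cite[Section~6]{CY25}, following Erickson~\cite{E96}. List the halfplanes first, by nonincreasing slope of their boundary lines, and then the points by nondecreasing abscissa.

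If $i<j<k<\ell$ and $ik,j\ell$ are edges, then $i,j$ are halfplanes and $k,\ell$ are points. Suppose that neither $jk$ nor $i\ell$ is an edge. Then the boundary of $i$ is strictly above that of $j$ at the abscissa of $k$, and strictly below it at the abscissa of $\ell$. So $i$ has smaller slope than $j$, a contradiction.
\end{proof}

\section{Open questions}

Theorem~\ref{thm:tight} shows that each exponent in the bound $O_d(n(t\log n)^d)$ is optimal, but it does not give the exact trade-off when $t$ grows with $n$. What is this trade-off? Can the factor $t^{2d}$ in Theorem~\ref{thm:onesided} be reduced to $t^d$?

Theorems~\ref{thm:cherry} and~\ref{thm:either} place two natural generalizations of capped graphs on opposite sides of near-linear size. The problem from~\cite{CY25} of classifying the ordered patterns that force near-linear covers remains open. One can now also ask which powers of $\log n$ occur as the optimal bound for a single forbidden pattern.

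\end{document}
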